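\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{A proof of the maximal violation conjecture for the spin precession protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L. H. Zaw, C. C. Aw, Z. Lasmar and V. Scarani extended Tsirelson's precession protocol to spin systems and conjectured that, for an odd number $K$ of probing times, no spin achieves a higher score than spin $K/2$. We establish this conjecture for every $K$, with a gap that does not depend on the spin. The proof writes each block of the score operator as a diagonal rescaling of the sign matrix of another spin. We also obtain a separable bound valid for all nonzero spins, and for $K\ge 23$ we prove the sharp separable bound conjectured by K.-N. Huynh-Vu, L. H. Zaw and V. Scarani.
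\end{abstract}

\section{Introduction}
For $j\in\{0,\frac12,1,\ldots\}$, let $V_j$ be the spin-$j$ representation of $\mathrm{SU}(2)$, with angular momentum operators $J_x,J_y,J_z$ and the standard basis $\ket{j,m}$ $(-j\le m\le j)$ of eigenvectors of $J_z$. By a spin system we mean an orthogonal direct sum $\HH$ of such representations. For an odd integer $K\ge3$, the score of a state $\rho$ on $\HH$ in the precession protocol is
\begin{align*}
P_K(\rho)=\frac{1+\tr(\rho T_K)}{2},\qquad
T_K=\frac1K\sum_{k=0}^{K-1}\sgn\left(J_x\cos\frac{2\pi k}{K}+J_y\sin\frac{2\pi k}{K}\right),
\end{align*}
where $\sgn(0)=0$. This is the probability of finding a precessing component of the angular momentum positive at one of $K$ equally spaced times chosen at random, the outcome zero being counted with weight $\frac12$. A classical precessing vector scores at most $\frac12(1+\frac1K)$. Tsirelson \cite{Tsirelson2006} discovered that the quantum harmonic oscillator violates this bound for $K=3$, and Zaw, Aw, Lasmar and Scarani \cite{ZALS2022} extended the protocol to every odd $K$ and to spins.

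The protocol has since been performed on a nuclear spin \cite{Vaartjes2024}, adapted to an even number of probing times \cite{CTZS2024}, and used to witness entanglement of oscillators \cite{JZS2023} and of spin ensembles \cite{HZS2024}. For $K=3$, Zaw and Scarani \cite{ZawScarani2024} proved that the score of the harmonic oscillator is at most $0.730822$. Zaw, Weilenmann and Scarani \cite{ZWS2024} found an upper bound that depends only on the set of possible outcomes. Their bound is attained by spin $\frac32$, but it tends to $1$ as the spin grows.

Set $s=K/2$ and
\begin{align*}
c_K=\frac{1}{2^{K-1}}\binom{K-1}{(K-1)/2},\qquad
\Psi_K=\frac{\ket{s,s}+(-1)^{(K-1)/2}\ket{s,-s}}{\sqrt2}\in V_s.
\end{align*}
It was shown in \cite{ZALS2022} that the largest score on $V_s$ is $\frac12(1+c_K)$ and that it is attained by $\Psi_K$. On the basis of numerical evidence, the authors conjectured that no other spin does better. They verified this for several further spins, including $3K/2$ and $5K/2$, and observed that the conjecture would allow one to identify both the spin and the state from the score alone.

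For a spin system $\HH$, let $\Pi_K$ be the orthogonal projection that acts as the projection onto $\Psi_K$ on each summand $V_s$ and as zero on the other summands. Put
\begin{align*}
\delta_K=\begin{cases}1/50&\text{if}\quad 3\le K\le21,\\ 2/11&\text{if}\quad K\ge23.\end{cases}
\end{align*}
The central result of this paper is an operator inequality.

\begin{thm}\label{thm:gap}
For every odd $K\ge3$ and every spin system, we have
\begin{align}\label{eq:gap}
T_K\le c_K\bigl(1-\delta_K(1-\Pi_K)\bigr).
\end{align}
\end{thm}

To prove Theorem \ref{thm:gap}, we start from the block decomposition of $T_K$ and the matrix elements of $\sgn(J_x)$ found in \cite{ZALS2022}. We show that every block for spin $j$ is a diagonal rescaling of the matrix of $\sgn(J_x)$ for a spin close to $j/K$. The latter matrix is a contraction. It then suffices to control the rescaling factors, the largest of which are handled by an eigenvalue problem in dimension two.

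Theorem \ref{thm:gap} settles the conjecture of Zaw--Aw--Lasmar--Scarani \cite[Section V]{ZALS2022}, and it does so in a form that tolerates errors.

\begin{thm}\label{thm:ZALS}
Let $K\ge3$ be odd. Every state $\rho$ of every spin system satisfies
\begin{align}\label{eq:ZALS}
P_K(\rho)\le\frac12+\frac1{2^K}\binom{K-1}{(K-1)/2}.
\end{align}
If the two sides differ by $\varepsilon$, then $\tr(\rho\Pi_K)\ge1-2\varepsilon/(\delta_Kc_K)$. On $V_j$, equality holds in \eqref{eq:ZALS} if and only if $j=K/2$ and $\rho$ is the pure state $\Psi_K$.
\end{thm}

In particular, $\frac34$ is the largest score over all spins and all odd $K\ge 3$.

Now suppose that the protocol is applied to the total angular momentum of a composite system. Huynh-Vu, Zaw and Scarani \cite{HZS2024} determined the largest score of a separable state when the individual spins add up to $K/2$. For unknown spins they conjectured a bound, which they tested numerically for $K\le21$ and total spin at most $15$. For $K\ge7$, their conjectured value is the right-hand side of \eqref{eq:sharp} below.

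\begin{thm}\label{thm:sep}
Let $\HH_1$ and $\HH_2$ be spin systems with no summand $V_0$, and let $\rho$ be a separable state on $\HH_1\otimes\HH_2$. For every odd $K\ge3$, we have
\begin{align}\label{eq:universal}
P_K(\rho)\le\frac12+\frac{c_K}{2}\left(1-\frac{1}{25(K+2)}\right).
\end{align}
For every odd $K\ge23$, we have
\begin{align}\label{eq:sharp}
P_K(\rho)\le\frac12+\frac{c_K}{2}\cdot\frac{K-1}{K+1},
\end{align}
and this bound is attained by a product state on $V_{K/2}\otimes V_1$.
\end{thm}

Spin zero has to be excluded, since $\Psi_K$ is a product vector in $V_s\otimes V_0$. By convexity, a score above either bound certifies genuine multipartite entanglement in any spin ensemble in which no nonempty proper subset of the particles has a spin-zero component. For $3\le K\le21$ we prove only \eqref{eq:universal}, and we do not settle the conjecture of \cite{HZS2024} in that range.

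Section \ref{sec:proofs} begins with the rescaling identity and the estimate for the blocks. It continues with two lemmas on product vectors and ends with the proofs of the three theorems.

\section{Rescaled sign matrices and the proofs}\label{sec:proofs}
Throughout this section, $K\ge3$ is odd and $s=K/2$. For integers $i\ge0$, define
\begin{align*}
w(2i)=\frac1{4^i}\binom{2i}{i},\qquad w(2i+1)=(2i+1)w(2i),
\end{align*}
and put $w(n)=0$ for negative even $n$. Then $w(0)=w(1)=1$, $c_K=w(K)/K$, and for $n\ge0$,
\begin{align}\label{eq:w-rec}
\frac{w(n+2)}{w(n)}=\begin{cases}\dfrac{n+1}{n+2}&\text{if $n$ is even},\\[3mm] \dfrac{n+2}{n+1}&\text{if $n$ is odd}.\end{cases}
\end{align}

For an integer $D\ge0$, let $S_D$ be the matrix of $\sgn(J_x)$ on $V_{D/2}$, where $\ket{D/2,m}$ is labelled by $n=m+D/2\in\{0,\ldots,D\}$. By definition, $\|S_D\|\le1$. In our notation, the formula of \cite[Appendix B]{ZALS2022} states that $S_D(n,n')=0$ if $n'-n$ is even, and that
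\begin{align}\label{eq:S}
S_D(n,n')=\frac{(-1)^{(n'-n-1)/2}}{n'-n}\sqrt{w(n)w(D-n)w(n')w(D-n')}
\end{align}
if $n'-n$ is odd. Averaging over the rotations $e^{-2\pi ikJ_z/K}$ preserves the entries with $n\equiv n'\pmod K$ and removes all others \cite[Appendix A]{ZALS2022}. Thus $T_K$ on $V_{D/2}$ is the direct sum of the principal submatrices of $S_D$ indexed by the residue classes modulo $K$. We call them the blocks of $T_K$.

For an even integer $a$ with $|a|<K$ and an integer $l\ge0$, set
\begin{align*}
r_a(l)=\begin{cases}\dfrac{w(a+Kl)}{w(l)}&\text{if $l$ is even},\\[3mm] \dfrac{w(a+Kl)}{\sqrt K\,w(l)}&\text{if $l$ is odd}.\end{cases}
\end{align*}
Given two such integers $a,b$ and an integer $N\ge0$, define
\begin{align*}
\lambda_l=r_a(l)r_b(N-l),\qquad \Lambda=\diag\left(\sqrt{\lambda_0},\ldots,\sqrt{\lambda_N}\right),\qquad M_{a,b,N}=\Lambda S_N\Lambda.
\end{align*}
These matrices describe all the blocks.

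\begin{lem}\label{lem:rescale}
After the insertion of at most two zero rows and the corresponding zero columns, each block of $T_K$ on $V_{D/2}$ equals
\begin{align*}
\frac{(-1)^{(K-1)/2}}{\sqrt K}\,M_{a,b,N}
\end{align*}
for some $N\ge0$ and some even $a,b$ with $|a|,|b|<K$ and $D=a+b+KN$.
\end{lem}
\begin{proof}
Since $K$ is odd, each residue class has exactly one even representative of absolute value less than $K$. Let $a$ represent the class of the block, let $b$ represent the class of $D-a$, and put $N=(D-a-b)/K$. If $n=a+Kl$, then $D-n=b+K(N-l)$. Hence $0\le n\le D$ implies $0\le l\le N$. The converse fails only if $l=0$ and $a<0$, or if $l=N$ and $b<0$, and in these cases $\lambda_l=0$.

Let $n=a+Kl$ and $n'=a+Kl'$. Then $n'-n$ and $l'-l$ have the same parity. If this parity is odd, exactly two of $l,l',N-l,N-l'$ are odd, and so
\begin{align*}
w(n)w(D-n)w(n')w(D-n')=K\lambda_l\lambda_{l'}\,w(l)w(N-l)w(l')w(N-l').
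\end{align*}
In addition, $(-1)^{(n'-n-1)/2}=(-1)^{(K-1)/2}(-1)^{(l'-l-1)/2}$. The lemma follows by applying \eqref{eq:S} to both $S_D$ and $S_N$.
\end{proof}

The triple $(a,b,N)=(0,0,1)$ corresponds to $D=K$ and to the block spanned by $\ket{s,\pm s}$. This block has the eigenvalues $\pm c_K$, and $\Psi_K$ is an eigenvector for $c_K$. The next theorem bounds all the other blocks.

\begin{thm}\label{thm:blocks}
If $(a,b,N)\ne(0,0,1)$, then $\|M_{a,b,N}\|\le\theta_K$, where
\begin{align*}
\theta_K=\begin{cases}
0.848&\text{if}\quad K=3,\\
0.82&\text{if}\quad K=5,\\
0.78&\text{if}\quad 7\le K\le21,\\
0.65&\text{if}\quad K\ge23.
\end{cases}
\end{align*}
\end{thm}

Two lemmas are needed for Theorem \ref{thm:blocks}. The first concerns the factors $r_a(l)$ and rests on a classical form of Wallis's inequalities. By \eqref{eq:w-rec} and the identity
\begin{align*}
\left(n+\tfrac52\right)(n+1)^2-\left(n+\tfrac12\right)(n+2)^2=\tfrac12,
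\end{align*}
the sequence $(n+\frac12)w(n)^2$ increases along the even integers $n\ge0$, while $w(n)^2/(n+\frac12)$ decreases along the odd integers $n\ge1$. Both tend to $2/\pi$ by Wallis's formula. In particular,
\begin{align}\label{eq:cK}
\sqrt K\,c_K=\frac{w(K)}{\sqrt K}>\sqrt{\frac2\pi}>0.797.
\end{align}
Define
\begin{align*}
\mu_a=\sup_{l\text{ even}}r_a(l)\cdot\sup_{l\text{ odd}}r_a(l).
\end{align*}

\begin{lem}\label{lem:r}
Let $a$ be even with $|a|<K$. For $l\ge1$ and $n=a+Kl$, we have
\begin{align}\label{eq:r}
r_a(l)^2\le\frac{2n+1}{K(2l+1)}\quad(l\text{ odd}),\qquad
r_a(l)^2\le\frac{16}{5\pi}\cdot\frac{2l+1}{2n+1}\quad(l\text{ even}).
\end{align}
If $2a+1\le K$, then
\begin{align}\label{eq:r-small}
r_a(l)\le1\quad(l\text{ odd}),\qquad
r_a(l)\le\frac{4}{\sqrt{\pi(4K+2a+1)}}\quad(l\ge2\text{ even}).
\end{align}
If $2a+1>K$, then $\mu_a\le8/\sqrt{15\pi K}$. In both cases,
\begin{align}\label{eq:mu}
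\mu_a\le\max\left\{w(a),\ \frac{4}{\sqrt{\pi(2K+3)}}\right\}.
\end{align}
\end{lem}
\begin{proof}
The integers $n$ and $l$ have the same parity, and $n\ge l$. For odd $l$, the monotonicity noted above gives the first inequality in \eqref{eq:r}. For even $l\ge2$, it gives $(n+\frac12)w(n)^2\le2/\pi$ and $(l+\frac12)w(l)^2\ge\frac52w(2)^2=\frac58$, and the second inequality follows.

Put $x=(2a+1)/(2K)$, so that $(2n+1)/(2l+1)=K(l+x)/(l+\frac12)$. If $x\le\frac12$, this quotient is nondecreasing in $l$ and at most $K$. This proves \eqref{eq:r-small}. Since $r_a(0)=w(a)$ and $4K+2a+1\ge2K+3$, we also obtain \eqref{eq:mu}.

If $\frac12<x<1$, then $r_a(l)^2\le\frac23(1+x)$ for odd $l$, and $r_a(l)^2\le16/(5\pi K)$ for even $l\ge2$. Moreover, $r_a(0)^2=w(a)^2\le2/(\pi Kx)$. Therefore
\begin{align*}
\mu_a^2\le\max\left\{\frac{4(1+x)}{3\pi Kx},\ \frac{32(1+x)}{15\pi K}\right\}
\le\frac{64}{15\pi K}\le\frac{16}{\pi(2K+3)},
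\end{align*}
which gives the remaining assertions.
\end{proof}

The second lemma treats a contraction in which one row and one column receive larger weights than the rest.

\begin{lem}\label{lem:two}
Let $U$ be a rectangular matrix with $\|U\|\le1$ and $|U_{pq}|\le\epsilon$ for some indices $p,q$. Let $0<t\le A$ and $0<t'\le A'$, and let $X,Y$ be nonnegative diagonal matrices such that
\begin{align*}
X_{pp}^2\le A,\quad X_{ii}^2\le t\quad(i\ne p),\qquad Y_{qq}^2\le A',\quad Y_{ii}^2\le t'\quad(i\ne q).
\end{align*}
If $\theta>0$ satisfies $\theta^2\ge\max\{At',A't\}$ and
\begin{align}\label{eq:two}
(\theta^2-At')(\theta^2-A't)\ge\epsilon^2(A-t)(A'-t')\theta^2,
\end{align}
then $\|XUY\|\le\theta$.
\end{lem}
\begin{proof}
Increasing the entries of $X$ and $Y$ cannot decrease $\|XUY\|$, so we may assume that all the bounds on these entries are equalities. Let $e$ be the $p$-th coordinate vector and let $f$ be the $q$-th column of $U$. Then $\|f\|\le1$, $|\langle e,f\rangle|\le\epsilon$, and
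\begin{align*}
X^2=t+(A-t)ee^*,\qquad UY^2U^*\le W:=t'+(A'-t')ff^*.
\end{align*}
Hence $\|XUY\|^2\le\|XWX\|$. Add one coordinate, extend $e$ by zero and $f$ to a unit vector, and extend $X$ and $W$ by the formulas above. The old matrix $XWX$ is a principal submatrix of the new one. It is therefore enough to bound the eigenvalues of $X^2W$ when $\|f\|=1$.

Choose a two-dimensional subspace containing $e$ and $f$. On its orthogonal complement, $X^2W=tt'\le\theta^2$. On the subspace itself, $X^2W$ has determinant $AA'tt'$ and trace
\begin{align*}
At'+A't+(A-t)(A'-t')|\langle e,f\rangle|^2.
\end{align*}
Its two eigenvalues $z$ there are positive and satisfy
\begin{align*}
\frac{(z-At')(z-A't)}{z}=(A-t)(A'-t')|\langle e,f\rangle|^2.
\end{align*}
The left-hand side is strictly increasing for $z\ge\max\{At',A't\}$. By \eqref{eq:two}, we conclude that $z\le\theta^2$.
\end{proof}

When $A=A'$ and $t=t'$, both conditions on $\theta$ follow from
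\begin{align}\label{eq:Delta}
\Delta:=\theta^2-\epsilon(A-t)\theta-At\ge0.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Write $M=M_{a,b,N}$. If $N=0$, then $M=0$, so let $N\ge1$. The symmetric matrix $M$ connects only indices of opposite parity. Hence $\|M\|=\|XUY\|$, where $U$ is the submatrix of $S_N$ with even rows and odd columns, and $X,Y$ are the corresponding parts of $\Lambda$. As $\|U\|\le1$, we have
\begin{align}\label{eq:basic}
\|M\|^2\le\max_{l\text{ even}}\lambda_l\cdot\max_{l\text{ odd}}\lambda_l\le\mu_a\mu_b.
\end{align}

In the four ranges of $K$ that define $\theta_K$, the number $4/\sqrt{\pi(2K+3)}$ is less than $0.753$, $0.626$, $0.548$ and $0.323$, respectively. Furthermore, $w(2)=\frac12$, and $w(a)\le\frac38$ for even $a\notin\{0,2\}$. For $K=3$, Lemma \ref{lem:r} gives $\mu_2\le8/\sqrt{45\pi}<0.673$. Together with \eqref{eq:mu}, these bounds show that $\mu_a\le1$ for all $a$, and that $\mu_a\le\theta_K^2$ except possibly when
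\begin{align*}
a=0,\qquad\text{or}\qquad K\ge23\text{ and }a=2,\qquad\text{or}\qquad K=3\text{ and }a=-2.
\end{align*}
In the last two situations we still have $\mu_a^2\le\theta_K^2$. The substitution $l\mapsto N-l$ preserves $S_N$ and interchanges $a$ and $b$. Thus \eqref{eq:basic} leaves only the three cases below. In each of them, \eqref{eq:r-small} applies to both $a$ and $b$, and all values of $r_a$ and $r_b$ are at most $1$. Put $\tau_K=4/\sqrt{\pi(4K+1)}$, and note that $\tau_K<\theta_K^2$.

\medskip
\noindent\emph{Case 1: $a=b=0$.} If $N$ is even, then $\lambda_l\le\tau_K$ for all even $l$, because $l\ge2$ or $N-l\ge2$. Hence $\|M\|^2\le\tau_K$ by \eqref{eq:basic}.

Let $N\ge3$ be odd. By \eqref{eq:r}, for odd $l$ we have
\begin{align*}
r_0(l)\le\sigma_l:=\sqrt{\frac{2l+1/K}{2l+1}}.
\end{align*}
The numbers $\sigma_l$ are less than $1$, increase with $l$, and decrease with $K$. Since $\lambda_l=\lambda_{N-l}$, it follows that
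\begin{align*}
\lambda_0=\lambda_N\le\sigma_N,\qquad \lambda_l\le\tau_K\sigma_{N-2}\quad(0<l<N).
\end{align*}
Moreover, $|S_N(0,N)|=w(N)/N=w(N-1)$, which decreases with $N$. We apply Lemma \ref{lem:two} with $(p,q)=(0,N)$, $\theta=\theta_K$, and the following values of $\epsilon\ge w(N-1)$, $A=A'\ge\sigma_N$ and $t=t'\ge\tau_K\sigma_{N-2}$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c|c}
$K$&$N$&$\epsilon$&$A$&$t$&$\Delta$\\ \hline
$3$&$3$&$1/2$&$0.952$&$0.553$&$>0.023$\\
$3$&$5,7$&$3/8$&$0.978$&$0.607$&$>0.007$\\
$3$&$\ge9$&$35/128$&$1$&$0.626$&$>0.006$\\ \hline
$5$&$3$&$1/2$&$0.942$&$0.422$&$>0.061$\\
$5$&$\ge5$&$3/8$&$1$&$0.493$&$>0.023$\\ \hline
$7,\ldots,21$&$3$&$1/2$&$0.937$&$0.355$&$>0.048$\\
$7,\ldots,21$&$\ge5$&$3/8$&$1$&$0.420$&$>0.018$\\ \hline
$\ge23$&$3$&$1/2$&$0.930$&$0.194$&$>0.002$\\
$\ge23$&$\ge5$&$3/8$&$1$&$0.235$&$>0.001$
\end{tabular}
\end{center}
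By monotonicity, each row needs to be checked only at its smallest $K$. Condition \eqref{eq:Delta} holds in every row, so $\|M\|\le\theta_K$.

\medskip
\noindent\emph{Case 2: $K\ge23$ and $(a,b)=(0,2)$.} Here $r_2(0)=\frac12$, and $r_0(l),r_2(l)\le\tau_K<0.235$ for even $l\ge2$. For even $N$, we get $\|M\|^2\le\tau_K$ as before. For $N=1$, \eqref{eq:r} gives
\begin{align*}
\|M\|^2=\frac12r_0(1)r_2(1)\le\frac{2K+5}{6K}<0.37<\theta_K^2.
\end{align*}
For odd $N\ge3$, Lemma \ref{lem:two} applies with $(p,q)=(0,N)$, $\theta=\theta_K$ and
\begin{align*}
A=1,\qquad A'=\tfrac12,\qquad t=t'=0.235,\qquad\epsilon=\tfrac12.
\end{align*}
Indeed, the left-hand side of \eqref{eq:two} exceeds $0.057$, and the right-hand side is less than $0.022$.

\medskip
\noindent\emph{Case 3: $K=3$ and $(a,b)=(0,-2)$.} Here $r_{-2}(0)=0$, $r_{-2}(2)=\frac34$ and $r_0(1)=\sqrt3/2$. By \eqref{eq:r}, we also have $r_{-2}(l)<0.661$ for even $l\ge4$, and $r_0(l)<0.626$ for even $l\ge2$. Since $\lambda_N=0$, the matrix $M$ vanishes for $N=1$. For $N=2,3$, inequality \eqref{eq:basic} gives $\|M\|^2\le3\sqrt3/8$, and for even $N\ge4$ it gives $\|M\|^2\le0.661$. Both bounds are less than $\theta_3^2$. For odd $N\ge5$, we have
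\begin{align*}
S_N(0,N-2)^2=\frac{N}{2(N-2)}w(N-1)w(N-3)\le\frac5{32}.
\end{align*}
Lemma \ref{lem:two} now applies with $(p,q)=(0,N-2)$, $\theta=\theta_3$ and
\begin{align*}
A=1,\qquad t=0.626,\qquad A'=0.75,\qquad t'=0.661,\qquad\epsilon=\tfrac12,
\end{align*}
since the left-hand side of \eqref{eq:two} exceeds $0.014$ and the right-hand side is less than $0.006$.
\end{proof}

We turn to product vectors. Let $j$ be half an odd integer and let $\ell$ be a positive integer. We denote the standard basis of the summand $V_{j'}$ of $V_j\otimes V_\ell$ by $\ket{j',m}_{\mathrm c}$, and we write $F$ for the flip $\ket{\,\cdot\,,m}\mapsto\ket{\,\cdot\,,-m}$ on either factor. The symmetry of the Clebsch--Gordan coefficients \cite[Chapter 3]{Edmonds1957} reads
\begin{align}\label{eq:flip}
\ket{j',-m}_{\mathrm c}=(-1)^{j+\ell-j'}(F\otimes F)\ket{j',m}_{\mathrm c}.
\end{align}
Suppose that $V_s$ occurs in $V_j\otimes V_\ell$, and write
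\begin{align*}
\ket{s,s}_{\mathrm c}=\sum_{m=s-j}^{\ell}C_m\ket{j,s-m}\otimes\ket{\ell,m},\qquad q_m=C_m^2,
\end{align*}
with $C_m=0$ outside the range of summation. Then $\sum_mq_m=1$. As the raising operator annihilates this vector, we have
\begin{align}\label{eq:q-rec}
(j-s+m+1)(j+s-m)\,q_{m+1}=(\ell-m)(\ell+m+1)\,q_m
\end{align}
for $s-j\le m<\ell$. By \eqref{eq:flip}, the vector $\Psi_K$ of this summand is
\begin{align}\label{eq:Psi}
\Psi_K=\frac1{\sqrt2}\sum_m\bigl(C_m\ket{j,s-m}\pm C_{-m}\ket{j,-s-m}\bigr)\otimes\ket{\ell,m},
\end{align}
with a sign that does not depend on $m$.

\begin{lem}\label{lem:overlap}
Let $\xi\in V_j\otimes V_\ell$ be a unit product vector. Then
\begin{align*}
|\langle\Psi_K,\xi\rangle|^2\le\begin{cases}
\dfrac12&\text{if}\quad j\ne s,\\[3mm]
\max\left\{\dfrac12,\ \dfrac{K}{K+\ell(\ell+1)}\right\}&\text{if}\quad j=s.
\end{cases}
\end{align*}
\end{lem}
\begin{proof}
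The maximum of the left-hand side over $\xi$ is the largest eigenvalue $p$ of the reduced density matrix $R$ of $\Psi_K$ on $V_\ell$. Assume that $p>\frac12$. Then $p$ is a simple eigenvalue.

Let $Z=e^{2\pi iJ_z/K}$ on each factor. Since $\Psi_K$ is an eigenvector of $Z\otimes Z$ and of $F\otimes F$, the matrix $R$ commutes with $Z$ and $F$. An eigenvector of $R$ for $p$ is therefore an eigenvector of both. On $V_\ell$ we have $FZF=Z^{-1}$ and $Z^K=1$, with $K$ odd, so this eigenvector is fixed by $Z$. Let $G$ be the projection onto the span of the vectors $\ket{\ell,m}$ with $K\mid m$. The eigenvector lies in the range of one of the projections $G(1\pm F)/2$, and hence
\begin{align*}
2p\le\tr(RG)+|\tr(RGF)|.
\end{align*}
From \eqref{eq:Psi} we find $R_{mm}=(q_m+q_{-m})/2$. We also find $R_{m,-m}=0$ for $m\ne0$, because $2m\ne\pm K$. Consequently,
\begin{align}\label{eq:p}
1<2p\le1-q_1-q_{-1}+q_0.
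\end{align}

If $j<s$, then $q_0=0$, which contradicts \eqref{eq:p}. If $j>s$, then $j-s\ge1$, and \eqref{eq:q-rec} with $m=0$ and $m=-1$ gives
\begin{align*}
q_1q_{-1}=\frac{(j-s)(j+s+1)}{(j-s+1)(j+s)}\,q_0^2\ge\frac{q_0^2}{2}.
\end{align*}
Thus $q_1+q_{-1}\ge2\sqrt{q_1q_{-1}}\ge q_0$, again contradicting \eqref{eq:p}. So $j=s$. Put $x=\ell(\ell+1)/K$. Now $q_{-1}=0$ and $q_1=xq_0$, whence $q_0\le1/(1+x)$. Inequality \eqref{eq:p} forces $x<1$ and yields $2p\le1+(1-x)q_0\le2/(1+x)$.
\end{proof}

\begin{rem}
It was proved in \cite{ZALS2022} that $\Psi_K$ is entangled as a state of two nonzero spins. Lemma \ref{lem:overlap} is a quantitative version of that fact. The use of the largest Schmidt coefficient to build a witness from a projection is standard, see \cite{Bourennane2004}.
\end{rem}

For $j=s$ and $\ell\le3$, the overlap with $\Psi_K$ can be too large for \eqref{eq:gap} to imply \eqref{eq:sharp}. We treat these three pairs of spins directly.

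\begin{lem}\label{lem:small}
Let $K\ge23$ and $\ell\in\{1,2,3\}$. Every unit product vector $\xi\in V_s\otimes V_\ell$ satisfies
\begin{align*}
\langle\xi,T_K\xi\rangle\le c_K\,\frac{K-1}{K+1}.
\end{align*}
For $\ell=1$, equality holds for some $\xi$.
\end{lem}
\begin{proof}
The summands $V_{D/2}$ of $V_s\otimes V_\ell$ have $D\le K+6<2K$. Hence every nonzero block is indexed by a pair $\{n,n+K\}$, where $n$ and $n'=D-K-n$ lie in $\{0,\ldots,6\}$. By \eqref{eq:S}, its off-diagonal entry is
\begin{align}\label{eq:h}
(-1)^{(K-1)/2}c_K\sqrt{h(n)h(n')},\qquad h(n)=\frac{w(n)w(K+n)}{w(K)}.
\end{align}
We have $h(0)=1$, $h(1)=1/(K+1)$ and
\begin{align*}
\eta:=h(2)=\frac{K+2}{2(K+1)}.
\end{align*}
By \eqref{eq:w-rec}, $h$ decreases along the even integers, while $h(n)\le w(5)/(K+1)<\frac12$ for $n=1,3,5$. Thus $h(n)\le\eta$ for $1\le n\le6$.

Write $\xi=\psi\otimes\phi$ with unit vectors $\psi$ and $\phi$. Let $x_n$ and $x_n'$ be the moduli of the coefficients of $\ket{s,s-n}$ and $\ket{s,n-s}$ in $\psi$, and let $f_m$ be the modulus of the coefficient of $\ket{\ell,m}$ in $\phi$. Put $\alpha=x_0^2+x_0'^2$ and $\beta=f_0^2$.

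\medskip
\noindent\emph{The cases $\ell=2,3$.} Let $E$ be the projection onto the subspace where the total $J_z$ equals $\pm s$. This subspace is the sum of the blocks with $n=n'$. By \eqref{eq:h},
\begin{align}\label{eq:TE}
c_K^{-1}T_K\le\sqrt\eta\,(1-E)+\eta E+(1-\eta)\Pi_K.
\end{align}
Set $z=\sqrt{\alpha\beta}$ and $y=1-z$. Then $\|E\xi\|\ge z$ and $\sqrt{(1-\alpha)(1-\beta)}\le y$. From \eqref{eq:Psi} and the Cauchy--Schwarz inequality, we get
\begin{align*}
|\langle\Psi_K,\xi\rangle|\le\sum_{m=0}^{\ell}\sqrt{\frac{q_m}{2}}\,(x_mf_m+x_m'f_{-m})\le\sqrt{q_0}\,z+\sqrt{\frac{1-q_0}{2}}\,y.
\end{align*}
Inserting these bounds into \eqref{eq:TE} and using $1-z^2=2zy+y^2$, we obtain
\begin{align*}
1-c_K^{-1}\langle\xi,T_K\xi\rangle
&\ge(1-\sqrt\eta)(1-z^2)+(1-\eta)\left(z^2-|\langle\Psi_K,\xi\rangle|^2\right)\\
&\ge B_0z^2+2B_1zy+B_2y^2,
\end{align*}
where
\begin{align*}
B_0&=(1-\eta)(1-q_0),\\
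B_1&=1-\sqrt\eta-(1-\eta)\sqrt{q_0(1-q_0)/2},\\
B_2&=1-\sqrt\eta-(1-\eta)(1-q_0)/2.
\end{align*}
By \eqref{eq:q-rec}, we have $q_1/q_0\ge6/K$ and $q_{m+1}/q_m\le12/23$ for $0\le m<\ell$. Therefore $6/(K+6)\le1-q_0\le12/23$. Since $1-\sqrt\eta>0.278$ and $1-\eta=K/(2K+2)<\frac12$, it follows that
\begin{align*}
B_0\ge\frac{3K}{(K+1)(K+6)},\qquad B_1>0.278-\frac1{4\sqrt2}>0.1,\qquad B_2>0.278-\frac3{23}>0.1.
\end{align*}
All three numbers are at least $2/(K+1)$. As $z^2+2zy+y^2=1$, the required inequality follows.

\medskip
\noindent\emph{The case $\ell=1$.} Put $v_{n,m}=\ket{s,s-n}\otimes\ket{1,m}$ and $v_{n,m}'=\ket{s,n-s}\otimes\ket{1,m}$, and let $\kappa=\sqrt{K(K-1)/2}$. The operator $T_K$ vanishes on $V_{s-1}$. The relevant vectors in the other two summands are
\begin{align*}
\ket{s,s}_{\mathrm c}&=\frac{\sqrt K\,v_{0,0}-\sqrt2\,v_{1,1}}{\sqrt{K+2}},&
\ket{s+1,s+1}_{\mathrm c}&=v_{0,1},\\
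\ket{s+1,s}_{\mathrm c}&=\frac{\sqrt2\,v_{0,0}+\sqrt K\,v_{1,1}}{\sqrt{K+2}},&
\ket{s+1,s-1}_{\mathrm c}&=\frac{v_{0,-1}+\sqrt{2K}\,v_{1,0}+\kappa v_{2,1}}{\sqrt{(K+1)(K+2)/2}},
\end{align*}
together with their flips \eqref{eq:flip}. Substituting them into \eqref{eq:h}, we find
\begin{align*}
T_K=\frac{(-1)^{(K-1)/2}c_K}{K+1}\,(L+L^*),
\end{align*}
where
\begin{align*}
L={}&-(K-1)v_{0,0}'v_{0,0}^*+\sqrt{2K}\left(v_{1,-1}'v_{0,0}^*+v_{0,0}'v_{1,1}^*\right)-v_{1,-1}'v_{1,1}^*\\
&+\left(v_{0,1}'+\sqrt{2K}\,v_{1,0}'+\kappa v_{2,-1}'\right)v_{0,1}^*
+v_{0,-1}'\left(v_{0,-1}+\sqrt{2K}\,v_{1,0}+\kappa v_{2,1}\right)^*.
\end{align*}
Taking absolute values term by term gives
\begin{align*}
|\langle\xi,L\xi\rangle|\le{}&x_0x_0'\left((K-1)f_0^2+f_1^2+f_{-1}^2\right)+\sqrt{2K}\,f_0(f_1+f_{-1})(x_0x_1'+x_0'x_1)\\
&+f_1f_{-1}\left(x_1x_1'+\kappa(x_0x_2'+x_0'x_2)\right).
\end{align*}
We have $2x_0x_0'\le\alpha$, $2x_1x_1'\le1-\alpha$, $2f_1f_{-1}\le1-\beta$ and $f_1+f_{-1}\le\sqrt{2(1-\beta)}$. Also, $x_0x_n'+x_0'x_n\le\sqrt{\alpha(1-\alpha)}\le\frac12$ for $n=1,2$. Hence
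\begin{align*}
2|\langle\xi,L\xi\rangle|\le(K-1)\alpha\beta+\left(1+\frac\kappa2\right)(1-\beta)+4\sqrt K\sqrt{\alpha\beta(1-\alpha)(1-\beta)}.
\end{align*}
Since $1-\beta\le1-\alpha\beta$ and
\begin{align*}
2\sqrt{\alpha\beta(1-\alpha)(1-\beta)}\le\alpha(1-\beta)+\beta(1-\alpha)\le1-\alpha\beta,
\end{align*}
we conclude that
\begin{align*}
2|\langle\xi,L\xi\rangle|\le(K-1)\alpha\beta+\left(1+\frac{K}{2\sqrt2}+2\sqrt K\right)(1-\alpha\beta)\le K-1,
\end{align*}
where the last step uses $K\ge23$. This is the required inequality. The formula for $L$ shows that equality holds for the product vector $\bigl(v_{0,0}-(-1)^{(K-1)/2}v_{0,0}'\bigr)/\sqrt2$.
\end{proof}

It remains to deduce the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We have $\sqrt3\,c_3>0.866$ and $\sqrt5\,c_5>0.838$. Together with \eqref{eq:cK}, this gives
\begin{align*}
\theta_K\le(1-\delta_K)\sqrt K\,c_K
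\end{align*}
for every odd $K\ge3$. By Lemma \ref{lem:rescale} and Theorem \ref{thm:blocks}, every block of $T_K$ has norm at most $(1-\delta_K)c_K$, except for the block spanned by $\ket{s,\pm s}$ in each summand $V_s$. That block has the eigenvalue $c_K$ on $\Psi_K$, and its other eigenvalue is $-c_K$. Summing over all blocks proves \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ZALS}]
The right-hand side of \eqref{eq:ZALS} is $\frac12(1+c_K)$. By \eqref{eq:gap},
\begin{align*}
\frac{1+c_K}{2}-P_K(\rho)\ge\frac{\delta_Kc_K}{2}\bigl(1-\tr(\rho\Pi_K)\bigr)\ge0.
\end{align*}
This proves \eqref{eq:ZALS} and the lower bound for $\tr(\rho\Pi_K)$. Equality in \eqref{eq:ZALS} forces $\tr(\rho\Pi_K)=1$, which on $V_j$ means that $j=s$ and that $\rho$ is the pure state $\Psi_K$. The converse holds because $T_K\Psi_K=c_K\Psi_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
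We first reduce to two irreducible spins, as in \cite{HZS2024}. By convexity, it suffices to consider a unit product vector $\xi$. The space $\HH_1\otimes\HH_2$ is an orthogonal sum of $T_K$-invariant subspaces $V_j\otimes V_\ell$ with $j,\ell>0$, and the component of $\xi$ in each of them is a product vector. We may therefore assume that $\xi\in V_j\otimes V_\ell$. Put $p=\|\Pi_K\xi\|^2$. By \eqref{eq:gap},
\begin{align}\label{eq:loss}
1-c_K^{-1}\langle\xi,T_K\xi\rangle\ge\delta_K(1-p).
\end{align}
If $V_s$ does not occur in $V_j\otimes V_\ell$, then $p=0$. Otherwise exactly one of the two spins, say $\ell$, is an integer, and Lemma \ref{lem:overlap} applies. In all cases $1-p\ge2/(K+2)$. Since $\delta_K\ge1/50$, we obtain \eqref{eq:universal}.

Now let $K\ge23$. For \eqref{eq:sharp}, we need the left-hand side of \eqref{eq:loss} to be at least $2/(K+1)$. If $p\le\frac12$, it is at least $1/11$, which is enough. If $p>\frac12$, Lemma \ref{lem:overlap} shows that $j=s$ and $p\le K/(K+\ell(\ell+1))$. For $\ell\ge4$, this gives
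\begin{align*}
\delta_K(1-p)\ge\frac{2}{11}\cdot\frac{20}{K+20}\ge\frac{2}{K+1}.
\end{align*}
The cases $\ell\le3$, and the attainment of the bound, are covered by Lemma \ref{lem:small}.
\end{proof}

\end{document}
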